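\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{A1}{\sc Assumption A1}
\newtheorem*{A2}{\sc Assumption A2}
\newtheorem*{A3}{\sc Assumption A3}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gh}{\widehat G}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\env}[1]{[\![#1]\!]}

\begin{document}

\title[Local limit theorem without spatial mixing]{Quenched Local Limit Theorem for Random Walk in Dynamic Random Environment without Spatial Mixing}
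\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk on $\R^d$ or $\Z^d$ whose environment is independent in time and merely stationary in space. Assuming $2+\e$ moments and nondegeneracy, we prove that there is an invariant random measure of unit intensity, and that the quenched law is asymptotic, down to the microscopic scale, to this measure times a Gaussian density. No spatial mixing, spatial ergodicity, uniform ellipticity or small disorder is needed. The proof uses a killed Markov chain in frequency space.
\end{abstract}

\maketitle

\section{Introduction and main result}

A central limit theorem for Random Walk in Random Environment (RWRE) says that the disorder averages out on the diffusive scale. On the scale of one step it does not, and two finer questions arise. Does the walker see an environment that is absolutely continuous with respect to the static one? What is the probability of finding the walker in a given bounded set? We answer both for environments that are resampled at every time step, with arbitrary dependence in space.

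Let $G$ be $\R^d$ or $\Z^d$, $d\ge1$, and let $dx$ be Lebesgue or counting measure. The dual group $\Gh$ is $\R^d$ or $\R^d/2\pi\Z^d$, and $|k|$ is the distance from $k\in\Gh$ to $0$. An environment is a sequence $\w=(\w_n)_{n\in\Z}$ of \emph{levels}. The levels take values in a standard Borel space with a jointly measurable action $(T^x)_{x\in G}$. A measurable map $p$ assigns to each level a probability measure on $G$, and $\w_{n,x}=p(T^x\w_n)$ is the law of a step taken from $x$ at time $n$. The law $\P$ of $\w$ is always assumed invariant under the shifts $T^{m,x}\w=(T^x\w_{m+n})_{n\in\Z}$.

Put $\pi_{n,n+1}(x,A)=\w_{n,x}(A-x)$ and $\pi_{m,n}=\pi_{m,m+1}\cdots\pi_{n-1,n}$. The walk $X$ with these transitions, started from $x$ at time $0$, has the \emph{quenched} law $P_x^\w$ and the \emph{averaged} law $P_x=\E P^\w_x$. Set
\[
v=E_0[X_1],\qquad m_n=E_0^\w[X_n],\qquad \varphi_n(k)=E_0^\w[e^{ik\cdot X_n}],
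\]
and let $\Cov^\w(X_n)$ be the covariance matrix under $P_0^\w$. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$, and $\|\cdot\|$ for the total variation norm of a measure or the $L^1(G)$ norm of a function. The positive constants $c$ and $C$ may change from line to line.

\begin{A1}
The levels $(\w_n)_{n\in\Z}$ are i.i.d.
\end{A1}

Under A1 the steps of $X$ are i.i.d.\ under $P_0$.

\begin{A2}
$E_0[|X_1|^{2+\e}]<\infty$ for some $\e>0$.
\end{A2}

The walk must also keep some randomness once the environment is fixed.

\begin{A3}
There is an $n_0$ such that $\sup_{|k|\ge\rho}\|\varphi_{n_0}(k)\|_2<1$ for every $\rho>0$.
\end{A3}

Let $Y_n=\widetilde X_n-X_n$ be the difference of two independent walks in the same environment. If both start at $0$, then $\|\varphi_n(k)\|_2^2$ is the characteristic function of $Y_n$. On $\Z^d$, A3 therefore says that the support of $Y_{n_0}$ generates $\Z^d$. On $\R^d$ it is Cram\'er's condition for $Y_{n_0}$, and it follows from
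\begin{equation}\label{nonsing}
\P\{\pi_{0,n}(0,\cdot)\text{ is not singular with respect to }dx\}>0\quad\text{for some }n.
\end{equation}
With $n_0=1$, A2 and A3 concern only the law of $\w_{0,0}$. They place no restriction on the dependence between different points of a level.

\begin{example}
(i) If $\w_{n,x}$ does not depend on $x$, as in Example 1.1 of \citet{JR}, then $m_n-nv$ is in general of order $\sqrt n$. Any theorem without spatial mixing must thus use a random centering.

(ii) Consider Brownian motion carried by a stationary Gaussian velocity field that is white in time and smooth in space, and observe it at integer times. Then A1--A3 and \eqref{nonsing} hold, however compressible the field is and however slowly its covariance decays.
\end{example}

Start with the measure $dx$ at time $n-t$ and transport it to time $n$:
\[
\mu_n^t=\int_G\pi_{n-t,n}(x,\cdot)\,dx .
\]
This is a nonnegative martingale in $t$. The issue is whether it loses mass in the limit. Here is our main result.

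\begin{theorem}\label{main}
Assume A1--A3.
\begin{itemize}
\item[(a)] Almost surely, $\mu_n^t$ converges vaguely as $t\to\infty$ to a measure $\mu_n$, and
\begin{equation}\label{inv}
\E[\mu_n(dx)]=dx,\qquad \mu_n\pi_{n,n+1}=\mu_{n+1}.
\end{equation}
If the steps are bounded, then $\E[\mu_n(B)^2]<\infty$ for bounded $B$.
\item[(b)] The matrix $\Sigma=\lim n^{-1}\E[\Cov^\w(X_n)]$ exists and is positive definite. Let $\gamma_n$ be the centered Gaussian density with covariance $n\Sigma$, and let
\[
Z_n(dx)=P_0^\w\{X_n\in dx\}-\gamma_n(x-m_n)\,\mu_n(dx).
\]
Then $\|Z_n*\psi\|\to0$ in $\P$-probability for every $\psi\in L^1(G)$.
\item[(c)] If $G=\Z^d$, or if $G=\R^d$ and \eqref{nonsing} holds, then $\|Z_n\|\to0$ in $\P$-probability.
\end{itemize}
\end{theorem}

Part (b), with $\psi$ the indicator of a box, is a quenched local limit theorem of Stone's type. Part (c) gives the quenched forms of the theorems of Gnedenko and Prokhorov.

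Theorem 2.1 of \citet{JR} provides an ergodic invariant measure $\P_\infty$ for the environment seen from the particle. It is characterized by
\begin{equation}\label{Pinf}
\E_\infty[F]=E_0[F(T^{t,X_t}\w)]
\end{equation}
for all $t\ge0$ and all bounded functions $F$ of $(\w_n)_{n\ge-t}$. Theorem \ref{main} allows us to compare it with $\P$ on the full $\sigma$-algebra.

\begin{corollary}\label{cor-ac}
Assume A1--A3. Then $\P_\infty$ is the Palm measure of $\mu_0$. If $G=\Z^d$, or if $\w_{0,0}\ll dx$ almost surely, then $\P_\infty\ll\P$. If $G=\Z^d$ and $\P\{\w_{0,0}(\{y\})>0\}=1$ for some $y$, the two measures are equivalent.
\end{corollary}

Decay of correlations, at any rate, removes the random centering.

\begin{corollary}\label{cor-mix}
Assume A1, A2, and that for all bounded measurable $f$ and $f'$
\begin{equation}\label{mix}
\Cov\big(f(\w_{0,0}),f'(\w_{0,x})\big)\to0\quad\text{as }|x|\to\infty.
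\end{equation}
Under A3, $\Sigma$ is the covariance matrix of $X_1$ under $P_0$, and Theorem \ref{main} holds with $nv$ in place of $m_n$. If $G=\Z^d$ and the averaged law of $X_1$ is not carried by a coset of a proper subgroup, then A3 holds if and only if $\P\{\w_{0,0}\text{ is a point mass}\}<1$.
\end{corollary}

When this last condition fails, the quenched law of $X_n$ is itself a point mass. So in that setting the condition is necessary and sufficient for the local limit theorem.

The invariant measure also exists for elliptic environments with finite memory.

\begin{corollary}\label{cor-dep}
Replace A1--A3 by the following. For some $L\ge1$, $(\w_n)_{n\le0}$ and $(\w_n)_{n>L}$ are independent. There are $C<\infty$, $\beta\in(0,1)$ and a probability measure $q$ such that $\int|y|^{2+\e}\w_{0,0}(dy)\le C$ and $\w_{0,0}\ge\beta q$ for every $\w$, and $\sup_{|k|\ge\rho}|\hat q(k)|<1$ for every $\rho>0$. Then there is a shift-covariant family of measures $\mu_n$, functions of $(\w_m)_{m<n}$, that satisfies \eqref{inv}.
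\end{corollary}

This covers the time-one skeleton of $dX=b(t,X)\,dt+dB$ for every bounded stationary drift with a finite range of dependence in time.

The quenched invariance principle for this model was proved by \citet{RS} for independent sites. \citet{JR} proved it on $\R^d$ under spatial mixing at a polynomial rate with exponent greater than $26$. The local results that we know of need more independence than that. For independent sites and small disorder, a local limit theorem is due to \citet{BMP}. For independent sites and bounded steps, \citet{JRS} show that $\mu_n^t$ is bounded in $L^2$ and compute the covariance of its limit. Closest to Theorem \ref{main} is the work of \citet{DG}, who treat the Gaussian flows above when the covariance has compact support. \citet{DP} study the fluctuations of the quenched law for general kernels with exponentially decaying correlations.

For other models, see \citet{BCR} on ballistic walks in static i.i.d.\ environments and \citet{BBDS} on the oriented percolation backbone. \citet{DeG} need no mixing, but their environments are balanced. \citet{KK} prove stationarity of the Lagrangian velocity in flows with finite memory.

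\begin{remark}
We obtain convergence in probability and no rate. By comparison, the invariance principle of \citet{JR} is almost sure and needs only two moments, and \citet{DG} give a polynomial rate in their setting.
\end{remark}

We close the introduction with the estimate on which everything rests. Call $\psi$ a \emph{mollifier} if it is a compactly supported probability density on $G$, smooth when $G=\R^d$. Put
\[
U_t(x)=\int\pi_{-t,0}(x,dy)\,\psi(-y),\qquad\text{so that}\qquad \int U_t\,dx=(\mu_0^t*\psi)(0).
\]

\begin{theorem}\label{tool}
Assume A1--A3. There is an integer $N$ with the following property. For every mollifier $\psi$ and $\eta>0$ there are $C<\infty$ and random functions $u_t$, $t\in N\Z_+$, such that
\begin{equation}\label{tool1}
\E\|U_t-u_t\|\le\eta,\qquad \E\Big[\Big(\int u_t\,dx\Big)^2\Big]\le C .
\end{equation}
Moreover, every interval $[M,3M]$ with $M\ge2N$ contains a $t\in N\Z_+$ for which
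\begin{equation}\label{tool2}
\E\int|u_t(x+z)-u_t(x)|^2\,dx\le C(1+|z|^2)M^{-1-d/2}\quad\text{for all }z\in G.
\end{equation}
If the steps are bounded, one can take $u_t=U_t$.
\end{theorem}

Second moments are governed by the Markov chain $Y$. The usual approach compares $Y$, far from the origin, with the difference of two walks in independent environments, and this is where mixing enters. We pass instead to a dual chain $K$ on $\Gh$, a probabilistic form of the spectral transfer equation of \citet{Kr}. This chain is killed after at most a geometric number of moves, and it lives long only if it lands near $0$. The task is to show that its law does not pile up there. Two facts replace mixing. After the levels are grouped into long blocks, the spatially varying part of the quenched mean is small. Also, chains started at nearby frequencies are dominated by a single chain that is still subcritical.

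Section \ref{sec-dual} introduces $K$ and treats the quenched mean. Section \ref{sec-bound} proves Theorem \ref{tool}. Section \ref{sec-inv} constructs $\mu_n$, and Section \ref{sec-llt} completes the proof of Theorem \ref{main}. Assumptions A1--A3 are in force unless we say otherwise.

\section{The dual chain and the quenched mean}\label{sec-dual}

The spatial shifts act on complex $L^2(\P)$ as a strongly continuous unitary group. Each $h\in L^2(\P)$ therefore has a spectral measure $\Gamma[h]$ on $\Gh$, of mass $\|h\|_2^2$, defined by
\[
\E\big[h(T^{0,z}\w)\overline{h(\w)}\,\big]=\int e^{ir\cdot z}\,\Gamma[h](dr).
\]
By the spectral theorem, $h\mapsto\Gamma[h](A)^{1/2}$ is a continuous seminorm for each Borel set $A$.

Let $h^\circ$ be the conditional expectation of $h$ given the spatially invariant events, and let $h^\perp=h-h^\circ$. Then $\Gamma[h](\{0\})=\|h^\circ\|_2^2$, and $\Gamma[h^\perp]$ is the restriction of $\Gamma[h]$ to $\Gh\setminus\{0\}$. Since $h^\circ$ is a limit of spatial averages of $h$, the map $h\mapsto h^\circ$ commutes with conditioning on any set of levels.

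The \emph{dual chain} $K$ goes from $k$ to $k+r$ with probability $\Gamma[\varphi_1(k)](dr)$, and is killed with the remaining probability
\[
\kappa(k)=1-\|\varphi_1(k)\|_2^2 .
\]
A step with $r\ne0$ is a \emph{move}, and a step with $r=0$ is \emph{idle}. At $0$ the chain stays forever. By the law of $K_n$ we always mean its law on the event that the chain is alive, and initial laws may be arbitrary finite measures.

By A1, $Y$ is a Markov chain once the environment is averaged out. Write $\mathrm E_z$ for its expectation when $Y_0=z$. Then
\[
\mathrm E_z[e^{ik\cdot Y_n}]=\int e^{i(k+r)\cdot z}\,\Gamma[\varphi_n(k)](dr).
\]
Iterating the case $n=1$ gives the duality
\begin{equation}\label{duality}
a(z)=\int e^{ik\cdot z}\nu_0(dk)\quad\Longrightarrow\quad \mathrm E_z[a(Y_n)]=\int e^{ik\cdot z}\nu_n(dk),
\end{equation}
where $\nu_n$ is the law of $K_n$ for the initial law $\nu_0$. In particular, the $n$-step displacement from $k$ has law $\Gamma[\varphi_n(k)]$.

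By A3, $Y_{n_0}$ is not carried by a hyperplane. Hence the probability that $K$, started at $k$, is killed within $n\ge n_0$ steps satisfies
\begin{equation}\label{kill}
1-\|\varphi_n(k)\|_2^2\ge \mathrm E_0[1-\cos(k\cdot Y_{n_0})]\ge c(1\wedge|k|^2).
\end{equation}

\begin{lemma}\label{mean}
The matrix $\Sigma$ exists and is positive definite, and $\E|m_n^\perp|^2=o(n)$.
\end{lemma}

\begin{proof}
Let $g=m_1-v$. Then
\begin{equation}\label{xi}
m_n-nv=\sum_{j=0}^{n-1}\xi_j,\qquad \xi_j=\int\pi_{0,j}(0,dx)\,g(T^{j,x}\w).
\end{equation}
The $\xi_j$ are martingale differences, and so are the $\xi_j^\perp$. Fix a unit vector $e$. By \eqref{duality}, $\Gamma[e\cdot\xi_j]$ is the law of $K_j$ for the initial law $\Gamma[e\cdot g]$. Its mass $\E[(e\cdot\xi_j)^2]$ is nonincreasing in $j$, so $n^{-1}\Cov(m_n)$ converges. Since $\E\Cov^\w(X_n)=n\Cov(X_1)-\Cov(m_n)$, the limit $\Sigma$ exists.

Now observe $K$ only at multiples of $n_0$. This chain stays at $k$ with probability
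\[
\|\varphi_{n_0}(k)^\circ\|_2^2\ge|\E\varphi_{n_0}(k)|^2\ge1-C(1\wedge|k|^2).
\]
By \eqref{kill}, it eventually leaves every $k\ne0$, and each departure is a killing with probability at least $c/C$. So $K$ ends up dead or at $0$. Thus $\E[(e\cdot\xi_j^\perp)^2]$, which is the mass of the law of $K_j$ off $0$, tends to $0$. This proves $\E|m_n^\perp|^2=o(n)$.

The same bounds show that, for large $n$, the chain started at $e/\sqrt n$ is killed by time $n$ with probability at least some $c'>0$. Therefore
\[
n^{-1}e\cdot\E\Cov^\w(X_n)\,e=\frac{\mathrm E_0[(e\cdot Y_n)^2]}{2n}\ge \mathrm E_0\Big[1-\cos\frac{e\cdot Y_n}{\sqrt n}\Big]\ge c'.\qedhere
\]
\end{proof}

\begin{lemma}\label{clt}
The law of $(X_n-m_n)/\sqrt n$ under $P_0^\w$ converges weakly, in $\P$-probability, to the centered Gaussian law with covariance $\Sigma$.
\end{lemma}

\begin{proof}
Fix $N$ and first let $n=\ell N$. Put
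\[
\Phi_n(k)=\prod_{j<\ell}\varphi_N(k)^\circ\circ T^{jN,0},\qquad c_n=\sum_{j<\ell}m_N^\circ\circ T^{jN,0}.
\]
Integrating out the blocks of $N$ levels one at a time, starting with the last, gives
$\E[\varphi_n(k)\overline{\Phi_n(k)}]=\|\varphi_N(k)^\circ\|_2^{2\ell}=\|\Phi_n(k)\|_2^2$. Hence
\begin{equation}\label{compare}
\|\varphi_n(k)-\Phi_n(k)\|_2^2=\|\varphi_n(k)\|_2^2-\|\varphi_N(k)^\circ\|_2^{2\ell}\le\ell\,\|\varphi_N(k)^\perp\|_2^2 .
\end{equation}
The inequality holds because the middle term is the probability that $K$, observed at multiples of $N$, survives $\ell$ steps and moves at least once.

Put $\eta_N=N^{-1}\E|m_N^\perp|^2$. The functions in \eqref{compare} are differentiable in $L^2(\P)$ at $k=0$. Expanding there gives, for $k\in\R^d$,
\[
\|k\cdot(m_n-c_n)\|_2^2\le n|k|^2\eta_N,\qquad
\limsup_{\ell\to\infty}\big\|(\varphi_n-\Phi_n)(k/\sqrt n)\big\|_2^2\le|k|^2\eta_N .
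\]
The function $\varphi_N(\cdot)^\circ$ is the characteristic function of a random probability measure, namely the conditional mean of $\pi_{0,N}(0,\cdot)$. This measure has mean $m_N^\circ$ and expected covariance
\[
N\Sigma_N=\E\Cov^\w(X_N)+\Cov(m_N^\perp).
\]
Thus $\Phi_n$ is the characteristic function of a convolution of i.i.d.\ random measures. By the strong law of large numbers and the Lindeberg--Feller theorem, almost surely
\[
e^{-ik\cdot c_n/\sqrt n}\,\Phi_n(k/\sqrt n)\to e^{-k\cdot\Sigma_Nk/2}.
\]
Changing $n$ by less than $N$ changes $X_n$ and $m_n$ by terms bounded in $L^2$, so the restriction to multiples of $N$ is immaterial. By Lemma \ref{mean}, $\eta_N\to0$ and $\Sigma_N\to\Sigma$. Hence $e^{-ik\cdot m_n/\sqrt n}\varphi_n(k/\sqrt n)\to e^{-k\cdot\Sigma k/2}$ in probability for every $k$, which proves the lemma.
\end{proof}

\section{Bound on the density of the dual chain}\label{sec-bound}

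In this section we prove Theorem \ref{tool}. A block of $N$ consecutive levels can be regarded as one level, and the resulting environment again satisfies A1 and A2. By \eqref{kill} and Lemma \ref{mean}, we can choose $N$ so that in the new environment
\begin{equation}\label{normal}
\kappa(k)\ge c(1\wedge|k|^2)\qquad\text{and}\qquad \E|m_1^\perp|^2\le\sigma/10,
\end{equation}
where $\sigma>0$ is the smallest eigenvalue of $\E\Cov^\w(X_1)$. We work in the new environment throughout the section.

Rare long steps can gather the mass of a large region at one point and make second moments infinite. We therefore truncate. Fix $\alpha\in(\frac1{2+\e},\frac12)$. For an integer $s\ge1$, let $R_s$ be the largest power of $2$ not exceeding $s^\alpha$, and let $\delta_s=1/R_s$. By A2,
\begin{equation}\label{summable}
\sum_sP_0\{|X_1|>R_s\}<\infty .
\end{equation}
To \emph{truncate a level at $s$} is to replace every step longer than $R_s$ by the step $0$. The characteristic function of the truncated step is
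\[
\chi_s(k)=1+\int_{|y|\le R_s}(e^{ik\cdot y}-1)\,\w_{0,0}(dy).
\]
Let $\kappa_s(k)=1-\|\chi_s(k)\|_2^2$ and $\lambda_s(k)=1-\|\chi_s(k)^\circ\|_2^2$. For the dual chain of a truncated level, these are the probabilities of being killed and of not being idle. Writing $\kappa$ and $\kappa_s$ as expectations of $1-\cos$, we get
\begin{equation}\label{kappas}
\sup_{k\ne0}\frac{|\kappa_s(k)-\kappa(k)|}{1\wedge|k|^2}
\le C\,E\big[(1+|X_1|+|\widetilde X_1|)^2;\ |X_1|\vee|\widetilde X_1|>R_s\big]\longrightarrow0 .
\end{equation}
So for all large $s$
\begin{equation}\label{rates}
\lambda_s(k)\ge\kappa_s(k)\ge c(1\wedge|k|^2).
\end{equation}

The next lemma dominates the moves from all frequencies near a given one by a single measure of mass less than one.

\begin{lemma}\label{envelope}
There are $\theta\in[\frac12,1)$, $\rho>0$, $s_1<\infty$ and a kernel $Q$ on $\Gh$ such that
\begin{equation}\label{dom}
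\Gamma[\chi_s(k)^\perp]\le\lambda_s(k)\,Q(a,\cdot)\quad\text{whenever }s\ge s_1\text{ and }|k-a|\le\delta_s .
\end{equation}
Moreover, $Q(a,\Gh)\le\theta$ for all $a$, and $Q(a,\Gh)\le\frac14$ if $|a|<\rho$.
\end{lemma}

\begin{proof}
For a family $F\subset L^2(\P)$ define its \emph{size}
\[
\env F=\inf\big\{Q(\Gh)^{1/2}:\ Q\text{ is a measure and }\Gamma[h]\le Q\text{ for all }h\in F\big\}.
\]
A single $h$ has size $\|h\|_2$, and every $h\in F$ has $\|h\|_2\le\env F$. The size does not increase under $h\mapsto h^\perp$. By the seminorm property, it is unchanged when $F$ is replaced by its closed absolutely convex hull. It is subadditive under countable sums of families. Indeed, if $Q_j$ dominates $F_j$ and has mass $c_j^2$, then by Cauchy--Schwarz $(\sum_jc_j)\sum_jQ_j/c_j$ dominates $\sum_jF_j$. It follows that the size is subadditive under unions too.

Let $D_0=\{|y|\le1\}$ and $D_j=\{2^{j-1}<|y|\le2^j\}$ for $j\ge1$. Put
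\[
p_j=P_0\{X_1\in D_j\},\qquad H_j(k)=\int_{D_j}(e^{ik\cdot y}-1)\,\w_{0,0}(dy),\qquad b_j=\int_{D_j}y\,\w_{0,0}(dy).
\]
By A2,
\[
\Lambda(r)=\sum_{j\ge0}2^j\sqrt{p_j}\,(1\wedge2^jr)\longrightarrow0\quad\text{as }r\to0 .
\]
If $w$ is a fixed function with $|w|\le1$ on $D_j$, and $r\le2^{-j}$, then
\begin{equation}\label{taylor}
\Big[\!\!\Big[\Big\{\int_{D_j}(e^{ik'\cdot y}-1)w(y)\,\w_{0,0}(dy):|k'|\le r\Big\}\Big]\!\!\Big]\le(e^{d2^jr}-1)\sqrt{p_j}\le C2^jr\sqrt{p_j}.
\end{equation}
To see this, expand the exponential in a power series in $k'$. The term with multi-index $\beta$ is a scalar of modulus at most $r^{|\beta|}/\beta!$ times a fixed random variable of norm at most $2^{j|\beta|}\sqrt{p_j}$.

We will choose a small $\rho$, and then $s_1$ so that $\delta=\delta_{s_1}\le\rho$ is small. Fix $a$. The families below are indexed by the pairs $(s,k)$ allowed in \eqref{dom}. For such a pair, $2^j\le R_s$ implies $|k-a|\le2^{-j}\wedge\delta$, while $2^j>R_s$ implies $2^j\delta>1$.

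Suppose first that $|a|<\rho$, so that $|k|\le2\rho$. We may assume $k\ne0$, because $\chi_s(0)^\perp=0$. Write
\begin{equation}\label{near}
\frac{\chi_s(k)-1-ik\cdot m_1}{|k|}=\sum_{j\ge0}\frac{\one\{2^j\le R_s\}H_j(k)-ik\cdot b_j}{|k|}.
\end{equation}
For the pairs with $2^j\le R_s$ and $|k|\le2^{-j}$, the $j$-th term equals
\[
i\int_0^1\int_{D_j}\frac{k\cdot y}{|k|}\,(e^{itk\cdot y}-1)\,\w_{0,0}(dy)\,dt .
\]
Apply \eqref{taylor} with $w$ a coordinate of $2^{-j}y$ and $r=2^{-j}\wedge2\rho$. It shows that these terms have size at most $C2^j\sqrt{p_j}(1\wedge2^j\rho)$. Other pairs exist only if $2^{j+1}\rho>1$. For those, either $H_j(k)$ is absent or $1/|k|\le2^j$. Applying \eqref{taylor} with $w(y)=e^{ia\cdot y}$, we see that the two parts of the $j$-th term each have size at most $C2^j\sqrt{p_j}$. So the family \eqref{near} has size at most $C\Lambda(\rho)$.

By Cauchy--Schwarz, $\Gamma[k\cdot m_1^\perp]$ is at most $|k|^2$ times the sum of the spectral measures of the coordinates of $m_1^\perp$. With \eqref{normal} we obtain, for small $\rho$,
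\[
\env{\{\chi_s(k)^\perp/|k|\}}\le\sqrt{\sigma/10}+C\Lambda(\rho)<\sqrt{\sigma/8}.
\]
On the other hand, $\kappa(k)=k\cdot\E\Cov^\w(X_1)k+o(|k|^2)$. By \eqref{kappas}, $\lambda_s(k)\ge\sigma|k|^2/2$ for $|k|\le2\rho$ if $\rho$ is small and $s_1$ is large. Thus \eqref{dom} holds with a measure of mass at most $\frac14$. This fixes $\rho$.

Suppose next that $|a|\ge\rho$. By \eqref{normal}, $\kappa(a)\ge3\zeta$ with $\zeta>0$ independent of $a$. By \eqref{taylor}, the family
\[
\chi_s(k)-\varphi_1(a)=\sum_{j:\,2^j\le R_s}\big(H_j(k)-H_j(a)\big)-\sum_{j:\,2^j>R_s}H_j(a)
\]
has size at most $C\Lambda(\delta)$. Put $x=\|\varphi_1(a)^\perp\|_2^2\le1$, so that $1-\|\varphi_1(a)^\circ\|_2^2=x+\kappa(a)$. For $\delta$ small, uniformly in $a$,
\[
\env{\{\chi_s(k)^\perp\}}^2<x+\zeta\qquad\text{and}\qquad\lambda_s(k)\ge x+2\zeta .
\]
So \eqref{dom} holds with a measure of mass at most $\theta=(1+\zeta)/(1+2\zeta)$.

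Finally, take $Q(a,\cdot)$ to be the least measure satisfying \eqref{dom}. By continuity in $k$, it is a supremum over $s$ and rational $k-a$ only, and hence it is measurable in $a$.
\end{proof}

For the rest of the section, $K$ is the time-inhomogeneous dual chain whose step $s$, from time $s$ to time $s+1$, uses $\chi_s$ in place of $\varphi_1$.

\begin{proposition}\label{density}
Let $s_0$ be large enough. Start $K$ at time $s_0$ from a measure $f(k)\,dk$ with $0\le f(k)\le C(1+|k|)^{-d-1}$. Then there is a constant $C'$ such that, for all $t\ge1$, the law of $K_{s_0+t}$ has density at most $C'$ and total mass at most $C't^{-d/2}$.
\end{proposition}

\begin{proof}
Let $s_0\ge s_1$ be so large that $2\delta_{s_0}<\rho$ and \eqref{rates} holds for $s\ge s_0$. Suppose the chain is at $k$ at a time $s\ge s_0$. The probability that its next move is made at step $t$ and has displacement in $dr$ is
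\[
\prod_{s\le t'<t}\big(1-\lambda_{t'}(k)\big)\;\Gamma[\chi_t(k)^\perp](dr).
\]
Insert \eqref{dom} and sum over $t$. The sum telescopes, and we obtain the following for every $a$.
\begin{itemize}
\item[$(*)$] The probability that the next move has displacement in $dr$, and is made at a step $t$ with $|k-a|\le\delta_t$, is at most $Q(a,dr)$. If we also require at least $n$ idle steps before this move, the bound is multiplied by $e^{-cn(1\wedge|k|^2)}$.
\end{itemize}

Let $B_s=\{|k|\le\delta_{2s}\}$. For $s\ge s_0$, let $\mathbf P_{s,a}$ be the finite measure under which $K$ starts at time $s$ from Lebesgue measure on $a+B_s$. Let $J_\ell$ be the position after $\ell$ moves, defined on the event that these moves are made. Fix $\vartheta\in(\theta,1)$. We claim that if $s_0$ is large, then for all $s\ge s_0$, $a\in\Gh$ and $\ell\ge0$,
\begin{equation}\label{claim}
\mathbf P_{s,a}\{J_\ell\in dk\}\le2\vartheta^\ell\,dk .
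\end{equation}
Let $\tau$ be the first time $t\ge2s$ at which the chain is alive and $\min_{s\le t'\le t}|K_{t'}|>\delta_t$.

\emph{Step 1: moves made before $\tau$.} We split the position into a center and an offset, $J_\ell=A_\ell+V_\ell$, starting with $A_0=a$. Given $(A_\ell,V_\ell)$, put
\[
(A_\ell',V_{\ell+1})=\begin{cases}(0,J_\ell)&\text{if }|J_\ell|<|V_\ell|,\\ (A_\ell,V_\ell)&\text{otherwise,}\end{cases}
\qquad A_{\ell+1}=A_\ell'+J_{\ell+1}-J_\ell .
\]
Then
\[
|J_\ell-A_\ell'|=|V_{\ell+1}|=\min(|V_0|,|J_0|,\dots,|J_\ell|).
\]
If move $\ell+1$ is made at a step $t<\tau$, this minimum is at most $\delta_t$. For $t<2s$ the reason is $|V_0|\le\delta_{2s}$, and for $t\ge2s$ it is the definition of $\tau$. So $(*)$ applies to this move with $a=A'_\ell$.

We show by induction that, on the event that the first $\ell$ moves are made at steps before $\tau$, the law of $(A_\ell,V_\ell)$ is at most $\beta_\ell\otimes\mathrm{Leb}|_{B_s}$ for a measure $\beta_\ell$ of mass at most $\theta^\ell$. For $\ell=0$ take the point mass at $a$.

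The center is reset to $0$ only if $|A_\ell|\le2\delta_{2s}<\rho$. For fixed $A_\ell$, the reset translates a subset of $B_s$ into $B_s$. Hence the law of $(A'_\ell,V_{\ell+1})$ is at most $\beta'_\ell\otimes\mathrm{Leb}|_{B_s}$, where $\beta'_\ell$ is $\beta_\ell$ plus an atom at $0$ of mass $\beta_\ell\{|A|<\rho\}$. By $(*)$ and the strong Markov property we may take
\[
\beta_{\ell+1}=\int\beta_\ell'(dA)\,Q(A,\,\cdot-A).
\]
By Lemma \ref{envelope}, its mass is at most
\[
\theta\,\beta_\ell\{|A|\ge\rho\}+\big(\tfrac14+\tfrac14\big)\beta_\ell\{|A|<\rho\}\le\theta^{\ell+1}.
\]
This completes the induction. On the event in question, $J_\ell$ thus has density at most $\beta_\ell*\one_{B_s}\le\theta^\ell$.

\emph{Step 2: the position at time $\tau$.} Consider the event that $\tau=t$ and exactly $i$ moves were made by time $t$. Cover $a+B_s$ by at most $Ct^d$ translates of $B_t$. For starting points in one translate, measure the offset from the center of that translate and never reset it. The offset is at most $\delta_{2t}$, so $(*)$ applies to all $i$ moves.

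The times $s,\dots,t$ are divided into $i+1$ sojourns, one of which has length at least $t/(2(i+1))$. All of them are spent at positions with $|k|>\delta_t\ge t^{-\alpha}$. Sum over the translates and over the index of the long sojourn. Use the second part of $(*)$ for that sojourn, or \eqref{rates} if it is the last one. We find that on this event the law of $K_t$ is at most $(\beta*\one_{B_t})(k)\,dk$, where $\beta$ is a measure of mass at most
\[
w_{t,i}=Ct^d(i+1)\,\theta^i\exp\Big(-\frac{c\,t^{1-2\alpha}}{i+1}\Big).
\]
The constants do not depend on $s_0$, $s$ or $a$. Since $\alpha<\frac12$, the sum $\sum_t w_{t,i}$ is at most $\theta^i$ times a polynomial in $i$. So we can take $s_0$ large enough that
\[
\sum_{t\ge2s_0}\sum_{i\ge0}w_{t,i}\,\vartheta^{-i}\le\tfrac12 .
\]

\emph{Step 3: proof of \eqref{claim}.} Fix $S$, and count only the moves made before time $S$. We prove \eqref{claim} with this restriction by downward induction on $s$. It is trivial for $s\ge S$. By Step 2 and the Markov property, the chain after time $\tau=t>s$ is dominated by a mixture of the measures $\mathbf P_{t,a'}$, to which the induction hypothesis applies. Together with Step 1, this bounds the density of $J_\ell$ by
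\[
\theta^\ell+\sum_{t\ge2s}\sum_{i<\ell}w_{t,i}\cdot2\vartheta^{\ell-i}\le2\vartheta^\ell .
\]
Let $S\to\infty$ to get \eqref{claim}.

\emph{Step 4: conclusion.} We have $f\le\beta*\one_{B_{s_0}}$ for some finite measure $\beta$. For the initial law $f(k)\,dk$, the law of $J_\ell$ therefore has density at most $C\vartheta^\ell$. By $(*)$ with $a=k$, it has mass at most $C\theta^\ell$. Since $K_{s_0+t}$ equals one of the $J_\ell$, its density is bounded.

If the chain is alive at time $s_0+t$, then for some $\ell$ its sojourn at $J_\ell$ has length at least $n_\ell=t/(2(\ell+1)^2)$, because $\sum_\ell n_\ell<t$. By \eqref{rates}, the surviving mass is at most
\[
C\sum_{\ell\ge0}\Big(\vartheta^\ell\int_{|k|\le1}e^{-cn_\ell|k|^2}dk+\theta^\ell e^{-cn_\ell}\Big)\le C\sum_{\ell\ge0}\vartheta^\ell n_\ell^{-d/2}\le Ct^{-d/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
For each $t\ge0$, truncate level $-t-1$ at $s_0+t$. Call the resulting kernels $\pi'$, and put $u_t(x)=\int\pi'_{-t,0}(x,dy)\psi(-y)$. The two walks can be coupled until the first step that is truncated. With spatial stationarity, this gives
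\[
\E\|U_t-u_t\|\le\E\|\pi_{-t,0}(0,\cdot)-\pi'_{-t,0}(0,\cdot)\|\le2\sum_{s\ge s_0}P_0\{|X_1|>R_s\}.
\]
By \eqref{summable}, the right-hand side is at most $\eta$ for large $s_0$. For bounded steps it is eventually $0$.

Let $\nu_t(dk)=(2\pi)^{-d}\,\E|\hat u_t(k)|^2\,dk$. Then
\[
a_t(z):=\E\int u_t(x+z)u_t(x)\,dx=\int e^{ik\cdot z}\nu_t(dk).
\]
We have $u_{t+1}(x)=\int\pi'_{-t-1,-t}(x,dy)u_t(y)$, and this kernel is stationary and independent of $u_t$. Hence $a_{t+1}(z)=\mathrm E_z[a_t(Y_1)]$, where $Y_1$ is computed in a level truncated at $s_0+t$. By \eqref{duality}, $\nu_t$ is the law of $K_{s_0+t}$ for the initial law $\nu_0$. Since $\psi$ is a mollifier, Proposition \ref{density} applies.

The function $u_t$ is bounded and has its support in a nonrandom compact set, so $\E|\hat u_t(k)|^2$ is continuous in $k$. The bound on the density therefore holds at $k=0$. This is the second bound in \eqref{tool1}.

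Let $e_t=\nu_t(\Gh)\le Ct^{-d/2}$. By \eqref{rates},
\begin{align*}
\E\int|u_t(x+z)-u_t(x)|^2dx&=2\int(1-\cos k\cdot z)\,\nu_t(dk)\\
&\le C(1+|z|^2)\int\kappa_{s_0+t}\,d\nu_t=C(1+|z|^2)(e_t-e_{t+1}).
\end{align*}
For every integer $M'\ge1$ there is a $t\in[M',2M']$ with $e_t-e_{t+1}\le e_{M'}/M'$. Take $M'=\lceil M/N\rceil$ and return to the original time units. This gives \eqref{tool2}.
\end{proof}

\section{Construction of the invariant measure}\label{sec-inv}

We now return to the original environment.

\begin{proof}[Proof of Theorem \ref{main}(a)]
By stationarity, $\mu_n^t$ has mean measure $dx$. Also $\mu_n^{t+1}=\mu^1_{n-t}\pi_{n-t,n}$, and $\mu^1_{n-t}$ depends only on level $n-t-1$. Hence $\mu_n^t(f)$ is a nonnegative martingale for every integrable Borel $f\ge0$, relative to $\mathcal F_t=\sigma(\w_m:m\ge n-t)$. Applying this to a suitable countable family of functions, we get almost sure vague convergence to a measure $\mu_n$. The limit is covariant under the shifts and depends only on the levels before $n$.

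By \eqref{tool1}, the variables $(\mu_0^t*\psi)(0)$, $t\in N\Z_+$, are within $\eta$ in $L^1$ of a family bounded in $L^2$, for every $\eta>0$. So they are uniformly integrable, and $\E[(\mu_0*\psi)(0)]=1$. The mean measure of $\mu_0$ is translation invariant, so it equals $dx$. For bounded steps, the second moment bound follows from \eqref{tool1} and Fatou's lemma.

By Scheff\'e's lemma, $\mu_n^t(f)\to\mu_n(f)$ in $L^1$ for continuous $f\ge0$ with compact support. Thus
\begin{equation}\label{closed}
\mu_n^t(f)=\E[\mu_n(f)\mid\mathcal F_t].
\end{equation}
By a monotone class argument, \eqref{closed} holds for every integrable Borel $f\ge0$. So $\mu_n^t(f)\to\mu_n(f)$ almost surely for each such $f$.

Now let $f\ge0$ be continuous with compact support. The function $\pi_{n,n+1}f$ is almost surely integrable, and it is independent of the levels before $n$. Conditioning on level $n$, we may therefore let $t\to\infty$ in
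\[
\mu_{n+1}^{t+1}(f)=\mu_n^t(\pi_{n,n+1}f).
\]
This proves \eqref{inv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ac}]
The Palm measure of $\mu_0$ gives a function $F$ the expectation
\[
\E\int\psi(y)F(T^{0,y}\w)\,\mu_0(dy).
\]
If $F$ depends only on $(\w_n)_{n\ge-t}$, then \eqref{closed} lets us replace $\mu_0$ by $\mu_0^t$. After a shift, the expression becomes
\[
\int E_0\big[\psi(x+X_t)F(T^{t,X_t}\w)\big]\,dx=E_0[F(T^{t,X_t}\w)].
\]
By \eqref{Pinf}, the Palm measure is $\P_\infty$.

Suppose $\w_{0,0}\ll dx$ almost surely, which is automatic on $\Z^d$. Then $\mu_0=\mu_{-1}\pi_{-1,0}\ll dx$, by independence and Fubini's theorem. If $\P(A)=0$, the set $\{y:T^{0,y}\w\in A\}$ is almost surely $dx$-null. So $\P_\infty(A)=0$.

On $\Z^d$ the density of $\P_\infty$ is $\mu_0(\{0\})$. We have $\mu_1(\{y\})\ge\mu_0(\{0\})\,\w_{0,0}(\{y\})$. Under the last hypothesis, the event $\{\mu_0(\{0\})>0\}$ is thus invariant under $T^{1,y}$, up to a null set. This shift is ergodic by A1, so the event has probability one.
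\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dep}]
We use the coin-tossing device of \citet{CZ}. Let $(\zeta_n)_{n\in\Z}$ be i.i.d.\ Bernoulli$(\beta)$ variables, independent of $\w$. Define new kernels $\pi^\zeta$ whose step from $(n,x)$ has law $q$ if $\zeta_n=1$ and law $(\w_{n,x}-\beta q)/(1-\beta)$ otherwise.

Call $n$ a \emph{cut} if $(\zeta_{n-L-1},\dots,\zeta_{n-1})=(0,1,\dots,1)$. This pattern cannot overlap itself. The words of coins between successive cuts, read backward from the last cut up to a given time, are therefore i.i.d., and their lengths have exponential tails. The kernel $\pi^\zeta$ between two successive cuts does not use the last $L$ levels between them. So these kernels are i.i.d.\ and spatially stationary. They satisfy A2 by the uniform moment bound, and A3 because each ends with a step of law $q$.

Theorem \ref{main}(a) gives a measure at each cut, with mean $dx$ and consistent with these kernels. Let $\mu_n^\zeta$ be the measure at the last cut $n'\le n$, transported by the independent kernel $\pi^\zeta_{n',n}$. This family is shift covariant and has mean $dx$. Also, $\mu_n^\zeta$ depends only on the coins and levels before $n$, and $\mu^\zeta_n\pi^\zeta_{n,n+1}=\mu^\zeta_{n+1}$. Let $\mu_n$ be the average of $\mu_n^\zeta$ over the coins. Averaging $\pi^\zeta_{n,n+1}$ over $\zeta_n$ gives $\pi_{n,n+1}$, so \eqref{inv} follows.
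\end{proof}

\section{Proof of the local limit theorem}\label{sec-llt}

We first show that the law at time $t$ is insensitive to changes of the starting point that are small compared with $\sqrt t$. Fix a mollifier $\psi$ and put
\[
\Delta_t(z)=\E\big\|\big(\pi_{0,t}(z,\cdot)-\pi_{0,t}(0,\cdot)\big)*\psi\big\|=\E\int|U_t(x+z)-U_t(x)|\,dx .
\]
The equality follows from stationarity.

\begin{lemma}\label{gradient}
For every $\eta>0$ there is an $r>0$ such that, for all large $M$, some $t\in[M,3M]$ satisfies $\Delta_t(z)\le\eta$ for all $|z|\le r\sqrt M$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{tool} with $\eta/4$, and take $t$ as in \eqref{tool2}. Let $|z|\le\sqrt M$ and $L\ge2$. Since $\E U_t(x)=E_0[\psi(-x-X_t)]$, Chebyshev's inequality bounds the contribution of $\{|x+tv|>L\sqrt M\}$ to $\Delta_t(z)$ by $CL^{-2}$. On the complement, replace $U_t$ by $u_t$ and use Cauchy--Schwarz. This gives
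\[
\Delta_t(z)\le CL^{-2}+\eta/2+CL^{d/2}(1+|z|)M^{-1/2}.
\]
Choose $L$ large and then $r$ small.
\end{proof}

The next lemma will remove the mollifier. Put
\[
d_m(z)=\tfrac12\E\|\pi_{0,m}(z,\cdot)-\pi_{0,m}(0,\cdot)\|\qquad\text{and}\qquad d_m^*=\limsup_{z\to0}d_m(z).
\]

\begin{lemma}\label{feller}
If $G=\R^d$ and \eqref{nonsing} holds, then $\inf_md^*_m=0$.
\end{lemma}

\begin{proof}
By strong continuity of the shifts, $F(T^{0,z}\w)\to F(\w)$ in probability as $z\to0$, for every measurable $F$ with values in a separable metric space. Apply this to the density in $L^1(\R^d)$ of the absolutely continuous part of $\pi_{0,m}(0,\cdot)$. Since translation is continuous in $L^1(\R^d)$, we see that $d_m^*$ is at most the expected mass of the singular part. So $d_m^*<1$ for some $m$.

It remains to prove $d^*_{m+m'}\le d^*_md^*_{m'}$. By the same continuity, $\pi_{0,m}(z,\cdot)\to\pi_{0,m}(0,\cdot)$ weakly in probability. By Kantorovich--Rubinstein duality, the positive and negative parts of their difference have a coupling whose cost $W_z$ for the metric $1\wedge|x-x'|$ satisfies $\E W_z\to0$. This coupling has expected mass $d_m(z)$ and is independent of the later levels. Hence, for $0<r\le1$,
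\[
d_{m+m'}(z)\le d_m(z)\sup_{|z'|\le r}d_{m'}(z')+r^{-1}\E W_z .
\]
Let $z\to0$ and then $r\to0$.
\end{proof}

The centers of our Gaussian weights are random and correlated with $\mu_n$, so we use a nonrandom majorant. Let $w_n(x)=\gamma_{2n}(x-nv)$. The integrals $\int_Gw_n(x+z)\,dx$ are bounded uniformly in $n$ and $z\in\R^d$. If $b,b'$ are within $L\sqrt n$ of $nv$ and $n',n''\in[n/2,3n/2]$, then for all $x\in\R^d$
\begin{equation}\label{weights}
\begin{split}
\gamma_{n'}(x-b)+\sqrt n\,|\nabla\gamma_{n'}(x-b)|&\le C_Lw_n(x),\\
|\gamma_{n'}(x-b)-\gamma_{n''}(x-b')|&\le C_L\Big(\frac{|b-b'|}{\sqrt n}+\frac{|n'-n''|}n\Big)w_n(x).
\end{split}
\end{equation}
By \eqref{xi},
\begin{equation}\label{incr}
\E|m_n-m_{n-t}-tv|^2\le Ct\qquad\text{for }0\le t\le n.
\end{equation}
In particular, \eqref{inv}, \eqref{weights} and \eqref{incr} show that the variables $\|Z_n\|$ are tight.

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
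The assertions about $\Sigma$ are in Lemma \ref{mean}. Linear combinations of mollifiers are dense in $L^1(G)$ and $\|Z_n\|$ is tight, so we may assume that $\psi$ is a mollifier. As in \citet{DG}, we split time into a long stretch, which produces the Gaussian factor, and a short final stretch, which produces $\mu_n$.

Fix $\eta\in(0,\frac16)$. Take $r$ and $t\in[\eta n,3\eta n]$ from Lemma \ref{gradient}, with $M=\eta n$. Let
\[
\mathfrak g(dx)=\gamma_{n-t}(x-m_{n-t})\,dx\qquad\text{and}\qquad b=m_{n-t}+tv .
\]
On $\Z^d$ the mass of $\mathfrak g$ is $1+o(1)$ uniformly in the center, so we may treat $\mathfrak g$ as a probability measure. By Lemma \ref{clt} and Strassen's theorem, with probability tending to one, $\pi_{0,n-t}(0,\cdot)$ and $\mathfrak g$ have a coupling that gives mass at most $\eta$ to $\{|x-x'|>r\sqrt M\}$. Both measures are independent of $\pi_{n-t,n}$. Conditioning on them and using Lemma \ref{gradient}, we get
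\begin{equation}\label{s1}
\E\big\|\big(\pi_{0,n}(0,\cdot)-\mathfrak g\,\pi_{n-t,n}\big)*\psi\big\|\le3\eta+o(1).
\end{equation}
By the same independence,
\begin{equation}\label{s2}
\begin{split}
&\E\big\|\mathfrak g\,\pi_{n-t,n}-\gamma_{n-t}(\cdot-b)\mu_n^t\big\|\\
&\qquad\le\E\iint|\gamma_{n-t}(x-m_{n-t})-\gamma_{n-t}(y-b)|\,\pi_{n-t,n}(x,dy)\,dx\\
&\qquad\le Cn^{-1/2}E_0|X_t-tv|\le C\sqrt\eta .
\end{split}
\end{equation}

Let $L\ge1$, and let $\mathcal A$ be the event that $m_n$ and $b$ are within $L\sqrt n$ of $nv$, that $|m_n-b|\le L\sqrt t$, and that $\mu_n^t(w_n)\le L$. By \eqref{incr} and Markov's inequality, $\P(\mathcal A)\ge1-C/L$. On $\mathcal A$, \eqref{weights} gives
\begin{equation}\label{s3}
\big\|\big(\gamma_{n-t}(\cdot-b)-\gamma_n(\cdot-m_n)\big)\mu_n^t\big\|\le C_L\sqrt\eta .
\end{equation}
Since $\psi$ has compact support, \eqref{weights} also gives, on $\mathcal A$,
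\begin{equation}\label{s4}
\begin{split}
&\big\|\big(\gamma_n(\cdot-m_n)(\mu_n^t-\mu_n)\big)*\psi\big\|\\
&\qquad\le C_L\int w_n\,|(\mu_n^t-\mu_n)*\psi|\,dx+C_Ln^{-1/2}(\mu_n^t+\mu_n)(w_n).
\end{split}
\end{equation}
The right-hand side has expectation at most
$C_L\E|((\mu_0^t-\mu_0)*\psi)(0)|+C_Ln^{-1/2}$. This tends to $0$ by the $L^1$ convergence proved in Section \ref{sec-inv}.

The four norms in \eqref{s1}--\eqref{s4} add up to at least $\|Z_n*\psi\|$. Let $n\to\infty$, then $\eta\to0$, then $L\to\infty$. This proves (b). For $G=\Z^d$, (c) is the case $\psi=\one_{\{0\}}$.

Finally, let $G=\R^d$, assume \eqref{nonsing}, and fix $m$. By \eqref{inv},
\begin{align*}
\|Z_{n+m}-Z_n\pi_{n,n+m}\|\le{}&\iint|\gamma_n(x-m_n)-\gamma_n(y-m_n)|\,\pi_{n,n+m}(x,dy)\,\mu_n(dx)\\
&+\big\|\big(\gamma_n(\cdot-m_n)-\gamma_{n+m}(\cdot-m_{n+m})\big)\mu_{n+m}\big\| .
\end{align*}
On $\{|m_n-nv|\le L\sqrt n\}$, integrate the gradient bound in \eqref{weights} along the segment from $x$ to $y$. Since $\mu_n$ has mean $dx$ and is independent of $\pi_{n,n+m}$, the first term has expectation at most $C_Ln^{-1/2}E_0|X_m|$ on this event. The second term tends to $0$ in probability by \eqref{weights} and \eqref{incr}. So $\|Z_{n+m}-Z_n\pi_{n,n+m}\|\to0$ in probability. Next,
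\[
\|Z_n\pi_{n,n+m}\|\le\|Z_n*\psi\|+\|(Z_n-Z_n*\psi)\pi_{n,n+m}\| .
\]
The first term tends to $0$ in probability by (b). Given the levels before $n$, the second has conditional expectation at most $2\|Z_n\|\sup_{z\in\operatorname{supp}\psi}d_m(z)$. By Lemma \ref{feller}, this supremum can be made arbitrarily small by choosing first $m$ and then $\psi$. Since $\|Z_n\|$ is tight, (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mix}]
Let $h$ be a square-integrable function of $\w_{0,0}$. By \eqref{mix}, the Fourier transform of $\Gamma[h-\E h]$ vanishes at infinity, so this measure has no atoms. Thus neither the initial law in the proof of Lemma \ref{mean} nor the law of a move has atoms, and that chain never visits $0$. Consequently $m_n^\circ=nv$, and Lemma \ref{mean} gives $\E|m_n-nv|^2=o(n)$. This identifies $\Sigma$, and \eqref{weights} lets us replace $m_n$ by $nv$.

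Now let $G=\Z^d$, and do not assume A3. If $\w_{0,0}$ is almost surely a point mass, then $Y_n=0$ and A3 fails. Otherwise, let $\mathcal H_n=\{k:\|\varphi_n(k)\|_2=1\}$. This is the annihilator of the support of $Y_n$, so it is a closed subgroup, and $\mathcal H_1\ne\Gh$. It is also the set of points from which the dual chain of Section \ref{sec-dual} survives $n$ steps with probability one, so it decreases in $n$. Increasing sequences of subgroups of $\Z^d$ stabilize. Hence $\mathcal H_n$ equals a fixed proper subgroup $\mathcal H$ for large $n$.

Started at $k\in\mathcal H$, the chain is never killed, so it stays in $\mathcal H$. Therefore $\Gamma[\varphi_1(k)-\E\varphi_1(k)]$ is carried by $\mathcal H$. Its Fourier transform equals its total mass on the annihilator of $\mathcal H$, which is infinite. By \eqref{mix}, that mass is $0$. So $|E_0[e^{ik\cdot X_1}]|=1$, which forces $k=0$. Thus $\mathcal H=\{0\}$, and A3 follows from the compactness of $\Gh$.
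\end{proof}

\end{document}
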